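# A short proof that history-determinism of one-counter nets is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prakash and Thejaswini proved that deciding history-determinism of one-counter nets is PSPACE-complete, and EXPSPACE-complete when counter updates are written in binary. Their upper bound invokes the polynomial-space algorithm for simulation between one-counter nets, which rests on the belt theorem. We give a short proof of both completeness results from first principles. The main simplification is a half-page proof of the belt theorem, with polynomial bounds, by a single induction over slopes. The only theorem we use without proof is Savitch's.

## 1. Introduction

A *one-counter net* $N=(Q,\Sigma,\Delta,q_0,F)$ is a finite automaton whose transitions $(p,a,d,q)\in\Delta$ carry a letter $a\in\Sigma$ and an integer *effect* $d$. In a *unary* net, $d\in\{-1,0,1\}$. In a *binary* net, $d$ is any integer, written in binary.

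A *configuration* is a pair $(p,n)\in Q\times\mathbb N$. The transition above takes it to the *$a$-successor* $(q,n+d)$, provided that $n+d\ge0$. We write $L(c)$ for the set of words that have a run from the configuration $c$ to a state in $F$, and we put $L(N)=L(q_0,0)$.

In the *letter game*, Adam names letters one at a time, and Eve extends a run from $(q_0,0)$ by one transition per letter. She loses if at some point the word named so far is in $L(N)$ but her run has got stuck or is not in $F$. The net is *history-deterministic* if she has a strategy that never loses. Such a strategy is called a *resolver*. The notion goes back to Henzinger and Piterman [HP06].

**Theorem 1** (Prakash and Thejaswini [PT22]). *Deciding history-determinism is PSPACE-complete for unary nets and EXPSPACE-complete for binary nets.*

### Previous proofs

The only earlier proof we know is that of [PT22]. Its upper bound passes from the letter game to the one-token game, then to a simulation game between two auxiliary nets, and then to a simulation game without accepting states. It ends by citing the theorem of Hofman, Lasota, Mayr and Totzke [HLMT16] that simulation between unary nets is in PSPACE.

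Most of the difficulty lies in that citation. Its core is the *belt theorem*: in the plane of the two counter values, the boundary between the players' winning regions stays close to a line of rational slope. The qualitative statement comes from Abdulla and Čerāns [AČ98] and from Jančar, Moller and Sawa [JMS99]. There are two proofs with polynomial bounds.

- [HLMT16] introduces a multi-phase *slope game*, in which the slope changes from phase to phase. It transfers each player's strategies to the simulation game, and then locates the slope at which the winner changes.
- Jančar, Osička and Sawa [JOS23] give a simplified geometric proof of the qualitative theorem by "black-white vector travel", and then derive the bounds from it.

For the lower bounds, [PT22] uses two separate reductions. One is from emptiness of unary alternating automata [Hol95, JS07], and the other is from succinct one-counter reachability games [Hun15].

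### What is new

Our proof cites none of these results and does not pass through simulation. It makes three simplifications.

1. **Belts by one induction (Section 3).** We list the possible slopes in increasing order and play one ordinary first-cycle game for each. If Eve wins it, she wins above this slope. If Adam wins it, he wins below the *next* slope. There are no phases and no separate qualitative theorem.
2. **A one-dimensional algorithm (Section 4).** We record one threshold per vertex on each line $x+y=t$. All belts, including horizontal and vertical ones, are then handled by a single pigeonhole argument.
3. **One reduction for both lower bounds (Section 5).** It starts directly from Turing machines.

Several ingredients are borrowed. Section 2 is the known one-token argument [BL22, HLT22, PT22]; token games originate in [BK18]. First-cycle games and cycle erasure are due to Ehrenfeucht and Mycielski [EM79]; see also [AR14]. Comparing simple cycles with a slope, and checking a periodic certificate locally, are ideas from [HLMT16] and its predecessors. Section 5 combines the countdown encoding of computations from [JS07, JOS23] with the final-choice gadget of [PT22].

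Our belts have cubic width, whereas [HLMT16] obtains linear width. This makes no difference to Theorem 1.

## 2. From nets to race games

A *race game* is a finite directed graph on a vertex set $V$, with loops and parallel edges allowed. Each vertex belongs to Adam or to Eve and has an outgoing edge. Each edge has an effect
$$(d,e)\in\{(0,0),\ (\pm1,0),\ (0,\pm1)\}.$$

A position is a triple $(v,x,y)$, where $x$ is Adam's counter and $y$ is Eve's. It is *live* if $x,y\ge0$. At a live position, the owner of $v$ chooses an outgoing edge, and its effect is added to $(x,y)$. When a counter becomes $-1$, the play stops and the owner of that counter loses. Eve wins all infinite plays. A player *wins* a position if that player has a winning strategy from it, or has already won there.

Let $N$ be a net; we may assume $\Sigma\ne\emptyset$. Add a rejecting sink that every state, including the sink, can enter on every letter with effect $0$. Entering the sink amounts to getting stuck, so this changes neither languages nor history-determinism. Now every configuration has a successor on every letter.

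The race game $G(N)$ has a vertex $(p,q)$ for each pair of states, where $p$ is Adam's state and $q$ is Eve's. This vertex belongs to Adam. From it, the following three moves are played, through intermediate vertices that remember the choices.

1. Adam chooses a letter $a$, with effect $(0,0)$.
2. Eve chooses a transition $(q,a,e,q')$, with effect $(0,e)$.
3. Adam chooses a transition $(p,a,d,p')$, with effect $(d,0)$. The play arrives at $(p',q')$.

If $p\in F$ and $q\notin F$, then $(p,q)$ also has a loop of effect $(0,-1)$. Adam wins by repeating it.

For a unary net, $G(N)$ has polynomial size. For a binary net we subdivide edges into unit steps, which gives exponential size.

**Lemma 2.** *$N$ is history-deterministic if and only if Eve wins $((q_0,q_0),0,0)$ in $G(N)$.*

*Proof.* Given a resolver, Eve follows it and ignores Adam's run. Whenever his run is in $F$, the word read is in $L(N)$, so her run is in $F$ too. The extra loop is therefore never available, and her counter stays nonnegative.

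For the converse, call a configuration $c=(q,n)$ *good* if Eve wins $((q,q),n,n)$. Let $c$ be good, and let $c'$ be the successor with which a winning strategy answers the letter $a$. Adam may then move to any $a$-successor $c''$ of $c$, and Eve still wins.

Taking $c''=c'$ shows that $c'$ is good. Also $L(c'')\subseteq L(c')$ for every such $c''$. Otherwise Adam would win by following an accepting run on a word of $L(c'')\setminus L(c')$ and then repeating the loop. Hence
$$L(c')=\{z: az\in L(c)\}.$$

Starting from the good configuration $(q_0,0)$, let Eve always move from $c$ to $c'$. After a word $w$, her configuration has the language $\{z:wz\in L(N)\}$. If $w\in L(N)$, this language contains the empty word, so her state is in $F$. ∎

## 3. Belts

Fix a race game with $k$ vertices. Let
$$0=\alpha_0<\alpha_1<\dots<\alpha_m=1$$
be all the fractions in $[0,1]$ with denominator at most $k$. We call them *slopes*. Distinct slopes differ by at least $1/k^2$, so $m\le k^2$. Put
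$$\ell_i(x,y)=y-\alpha_i(x+y)=(1-\alpha_i)y-\alpha_i x .$$
We use three facts about these linear forms.

**(a)** One move changes $\ell_i$ by at most $1$.

**(b)** If $y=-1$ and $x\ge0$, then $\ell_i\le0$. If $x=-1$ and $y\ge0$, then $\ell_i\ge0$. So Eve cannot lose while $\ell_i$ stays positive, and Adam cannot lose while it stays negative.

**(c)** Let $i<m$, and let $(d,e)$ be the total effect of a simple cycle. If $\ell_i(d,e)<0$, then $\ell_{i+1}(d,e)\le0$.

To see (c), suppose it fails. Then $\alpha\mapsto e-\alpha(d+e)$ has a root strictly between $\alpha_i$ and $\alpha_{i+1}$. But that root is $e/(d+e)$, and $|d+e|\le k$, so it is itself a slope. This is impossible.

Define
$$\begin{aligned}
A_i&=\{v:\text{Adam wins every live }(v,x,y)\text{ with }\ell_i(x,y)\le-k\},\\
E_i&=\{v:\text{Eve wins every live }(v,x,y)\text{ with }\ell_i(x,y)\ge(i+1)k\}.
\end{aligned}$$
Since $\ell_0=y$ and $\ell_m=-x$, we have $A_0=E_m=V$ vacuously.

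**Lemma 3 (belt theorem).** *Every vertex lies in $A_i\cap E_i$ for some $i$.*

*Proof.* We show by induction on $i$ that
$$V=E_i\cup A_{i+1}\qquad(0\le i<m).$$
The lemma follows by taking, for each $v$, the largest $i$ with $v\in A_i$.

Fix $i$ and $v$, and consider the following finite game. The players move from $v$ in the graph, ignoring the counters.

- If the play is ever outside $A_i$, Eve wins.
- Otherwise the play stops at the first repeated vertex. Eve wins if the effect of the cycle just closed has $\ell_i\ge0$, and Adam wins if it has $\ell_i<0$.

This game lasts at most $k$ moves, so one player has a winning strategy. That player can use it in the race game for as long as the play stays in $A_i$: whenever a cycle closes, erase it from the history and continue from the remaining path. At every moment, the play then consists of erased simple cycles, each winning for that player, and a path of fewer than $k$ edges. By (a), this path changes each of our linear forms by less than $k$.

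*Case 1: Eve wins the finite game.* We show $v\in E_i$. Start from a live position with $\ell_i\ge(i+1)k$. Erased cycles do not decrease $\ell_i$. So $\ell_i>ik\ge0$ holds up to and including the first visit outside $A_i$, if there is one. By (b), Eve does not lose during this time.

Suppose the play reaches a live position at a vertex $u\notin A_i$. Then $i\ge1$, and $u\in E_{i-1}$ by induction. At this position $\ell_{i-1}\ge\ell_i>ik$, so Eve wins from there.

*Case 2: Adam wins the finite game.* We show $v\in A_{i+1}$. Start from a live position with $\ell_{i+1}\le-k$. The play stays in $A_i$, and every erased cycle decreases $\ell_i$, necessarily by at least $1/k$. By (c), no erased cycle increases $\ell_{i+1}$. So $\ell_{i+1}$ stays negative, and by (b) Adam does not lose.

Unless Eve loses first, more and more cycles are erased, and eventually $\ell_i\le-k$. The current vertex is in $A_i$, so Adam wins from there. ∎

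## 4. The upper bounds

For $v\in V$ and $t\ge-1$, let $h_v(t)$ be the least $y\in\{0,\dots,t+1\}$ such that Eve wins $(v,t-y,y)$. It exists because at $y=t+1$ Adam's counter is $-1$. In particular $h_v(-1)=0$, and Eve wins $(v,0,0)$ exactly when $h_v(0)=0$.

On the line $x+y=t$ we have $\ell_i=y-\alpha_it$. So if $v\in A_i\cap E_i$, then for all $t\ge0$,
$$\alpha_it-k<h_v(t)<\alpha_it+(i+1)k+1.$$
Put $C=k^3+k+1$. By Lemma 3, every vertex $v$ has a slope $\lambda_v$ such that
$$|h_v(t)-\lambda_vt|\le C\qquad(t\ge0).\tag{1}$$

Our algorithm guesses such thresholds and checks them locally. A *table* is a finite or infinite sequence of rows $g(-1),g(0),g(1),\ldots\in\mathbb Z^V$ with $g(-1)=0$. It is *safe at* $t\ge0$ if every vertex $v$ satisfies two conditions.

- $g_v(t)\ge0$.
- If $g_v(t)\le t$, then
$$g_v(t)+e\ \ge\ g_w(t+d+e)\tag{2}$$
holds for some edge $v\xrightarrow{(d,e)}w$ when $v$ is Eve's, and for every such edge when $v$ is Adam's.

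Safety at $t$ involves only the rows $t-1$, $t$ and $t+1$.

**Lemma 4.** *The table $h$ is safe at every $t\ge0$. Conversely, if an infinite table $g$ is safe at every $t\ge0$, then Eve wins every live $(v,x,y)$ with $y\ge g_v(x+y)$.*

*Proof.* If $y=h_v(t)\le t$, then $(v,t-y,y)$ is live and Eve wins it. So some edge (if $v$ is hers) or every edge (if $v$ is Adam's) leads to a position $(w,t-y+d,y+e)$ that she wins. Minimality of $h_w(t+d+e)$ gives (2).

For the converse, consider a live position with $y\ge g_v(t)$, where $t=x+y$. Then $g_v(t)\le t$. By (2), Eve can ensure that the next position satisfies $y+e\ge g_w(t+d+e)$. She thus maintains the invariant $y\ge g_v(x+y)$. All entries of $g$ are nonnegative, so her counter never becomes $-1$. ∎

It remains to show that exponentially many rows suffice. Put
$$T_0=k^2(2C+2),\qquad T=T_0+(2Ck+1)^{2k}.$$

**Lemma 5.** *Eve wins $(v_0,0,0)$ if and only if there are slopes $(\lambda_v)_{v\in V}$ and a table $g(-1),\dots,g(T)$ such that*

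- *$g_{v_0}(0)=0$;*
- *$g$ is safe at $0,\dots,T-1$;*
- *$|g_v(t)-\lambda_vt|\le C$ for all $v\in V$ and $0\le t\le T$.*

*Proof.* If Eve wins, take $g=h$ and use (1) and Lemma 4.

Conversely, put $r_v(t)=g_v(t)-\lambda_vt$. The denominator of $\lambda_v$ is at most $k$, so each $r_v$ takes at most $2Ck+1$ values on $0,\dots,T$. By the pigeonhole principle, there are $T_0\le s<s+P\le T$ with
$$r(s-1)=r(s+P-1),\qquad r(s)=r(s+P).$$

Keep the rows up to $s+P$. For all $t>s+P$, redefine $r(t)=r(t-P)$ and $g_v(t)=\lambda_vt+r_v(t)$. The new entries are integers, because $\lambda_vP=g_v(s+P)-g_v(s)$ is an integer. The resulting infinite table is still safe at every $t<s+P$.

Now let $t\ge s+P$. The triple $(r(t-1),r(t),r(t+1))$ is the same as the triple at $t-P$, and $t-P\ge T_0$. In terms of $r$, the three kinds of inequality in the definition of safety read
$$\begin{aligned}
\lambda_vt+r_v(t)&\ge0,\\
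(1-\lambda_v)t-r_v(t)&\ge0,\\
(\lambda_v-\lambda_w)t+r_v(t)-r_w(t+d+e)+e-\lambda_w(d+e)&\ge0.
\end{aligned}$$
Each has the form $\delta t+c\ge0$. Here $\delta$ is a difference of two slopes, $c$ depends on $t$ only through the triple, and $|c|\le2C+1$.

If $\delta=0$, the truth value depends only on $c$. If $\delta\ne0$, then $|\delta|T_0\ge2C+2>|c|$, so from $T_0$ on it depends only on the sign of $\delta$. In both cases the inequality has the same truth value at $t$ as at $t-P$.

By induction on $t$, the table is safe everywhere. By Lemma 4, Eve wins $(v_0,0,0)$. ∎

**Proof of the upper bounds in Theorem 1.** Guess the slopes. Then guess the rows of the table one at a time, checking the conditions of Lemma 5. Besides the slopes, store only $t$ and three consecutive rows. These are $O(k)$ numbers of $O(\log T)=O(k\log k)$ bits each.

By Savitch's theorem, NPSPACE = PSPACE [Sav70]. So the winner of $(v_0,0,0)$ can be found in space polynomial in the size of the race game. Apply this to $G(N)$ and use Lemma 2. This takes polynomial space for unary nets and exponential space for binary nets. ∎

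## 5. The lower bounds

Fix a deterministic one-tape Turing machine $M$ that uses polynomial (respectively, exponential) space. Given an input $u$, we construct in polynomial time a unary (respectively, binary) net that is history-deterministic if and only if $M$ does not accept $u$. This suffices, since PSPACE and EXPSPACE are closed under complement.

### The computation as a sequence

Choose $S\ge|u|+3$, polynomial or exponential in $|u|$, so that $M$ works on $S$ tape cells and never visits the first or the last. Write each configuration as $S$ symbols of a fixed alphabet $\Gamma$, attaching the state to the scanned symbol. Let a halting configuration repeat forever.

Concatenate the successive configurations into one sequence $\gamma_0\gamma_1\gamma_2\cdots$. It has three standard properties.

1. After normalising $M$, it accepts $u$ if and only if a fixed symbol $\mathsf{acc}$ occurs in the sequence.
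2. A cell is determined by itself and its two neighbours one step earlier. So there is a fixed map $\varphi:\Gamma^3\to\Gamma$ with
$$\gamma_n=\varphi(\gamma_{n-S+1},\gamma_{n-S},\gamma_{n-S-1})\qquad(n>S).$$
3. The set $\{0,\dots,S\}$ splits into polynomially many intervals $I$, on each of which $\gamma_n$ has a known constant value $\gamma_I$. In the polynomial-space case, we take all these intervals to be singletons.

### The net

Adam will claim that $\gamma_n=\mathsf{acc}$ for an $n$ of his choice. He justifies a claim by naming three earlier symbols, and Eve challenges one of them.

The *core states* are $\mathsf{start}$, $\mathsf{dead}$, the pairs $(\beta,j)\in\Gamma\times\{0,1,2\}$, and the intervals $I$. The *core letters* and their transitions are as follows.

| From | Letter | Effect | To |
|---|---|---|---|
| $\mathsf{start}$ (initial) | $\mathsf{inc}$ | $+1$ | $\mathsf{start}$ |
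| $\mathsf{start}$ | $\mathsf{go}$ | $0$ | $(\mathsf{acc},0)$ |
| $(\varphi(\beta_0,\beta_1,\beta_2),0)$ | $(\beta_0,\beta_1,\beta_2)$ | $-(S-1)$ | $(\beta_j,j)$, for each $j\in\{0,1,2\}$ |
| $(\beta,j)$ with $j\ge1$ | $\mathsf{dec}$ | $-1$ | $(\beta,j-1)$ |
| $(\gamma_I,0)$ | $I$ | $-\min I$ | $I$ |

In the unary case, replace each transition of effect $-z$, for $z\ge2$, by a path of $z$ transitions of effect $-1$. The path goes through new core states and reads the same letter at each step.

In both cases, the effect of a transition is determined by its letter. Whenever a core state has no transition on a core letter, add one to $\mathsf{dead}$, with that letter's effect.

Finally add states $X,Y,Z,f$ and letters $\#,a,b$. The only accepting state is $f$.

- Every core state has $\#$-transitions to $X$, $Y$ and $Z$. Their effect is $0$, except that the transition from an interval $I$ to $Z$ has effect $-|I|$.
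- The state $X$ reads $a$, the state $Y$ reads $b$, and $Z$ reads both. These transitions lead to $f$ with effect $0$.

### Correctness

Call a word of core letters *legal* if none of its prefixes has negative total effect. The net accepts exactly the words $w\#a$ and $w\#b$ with $w$ legal. Whatever her choices, Eve never gets stuck on a legal word.

Call a configuration *critical* if it is $(I,n)$ with $n<|I|$. If Adam plays $\#$ at a non-critical core configuration, Eve moves to $Z$ and wins. At a critical one she must choose $X$ or $Y$, and Adam wins by naming the letter she cannot read.

So the net fails to be history-deterministic exactly when Adam can force a critical configuration while keeping the word legal. We then say that he *succeeds*.

**Lemma 6.** *Adam succeeds from $((\beta,0),n)$ if and only if $\gamma_n=\beta$.*

*Proof.* We use induction on $n$. Adam cannot succeed from $\mathsf{dead}$, so he must keep to the transitions in the table. He has two options.

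He may play an interval $I$ with $\gamma_I=\beta$. This succeeds exactly when $0\le n-\min I<|I|$, that is, when $n\in I$. So some interval succeeds if and only if $n\le S$ and $\gamma_n=\beta$.

He may play a triple with $\varphi(\beta_0,\beta_1,\beta_2)=\beta$. Eve then chooses $j$. His only useful continuation leads to $((\beta_j,0),\,n-S+1-j)$, and it is legal exactly when this counter value is nonnegative. By induction, the triple succeeds exactly when $n>S$ and $\beta_j=\gamma_{n-S+1-j}$ for $j=0,1,2$. By property 2, some triple succeeds if and only if $n>S$ and $\gamma_n=\beta$. ∎

From $(\mathsf{start},0)$, Adam's only useful option is to move to $((\mathsf{acc},0),n)$ for an $n$ of his choice. By Lemma 6, he succeeds if and only if some $\gamma_n$ equals $\mathsf{acc}$, that is, if and only if $M$ accepts $u$. This completes the proof of Theorem 1. ∎

## 6. A by-product

[PT22] also shows that every history-deterministic net has an equivalent deterministic one-counter automaton, a model that allows zero tests. It obtains a doubly exponential size bound and conjectures a singly exponential one. That bound can be read off the proof above.

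**Corollary 7.** *Every history-deterministic unary net $N$ has an equivalent deterministic one-counter automaton with $2^{\mathrm{poly}(|N|)}$ states.*

*Proof.* Take the infinite table constructed for $G(N)$ in Lemma 5, with its parameters $s,P\le T$. Order the edges, and let Eve always take the first edge satisfying (2). By the proof of Lemma 4, this strategy wins. Its choice depends only on the vertex and on $t=x+y$, and it is the same at $t$ and $t+P$ for all $t\ge s$.

Use this strategy to build the resolver in Lemma 2. At the configuration $(q,n)$ it is consulted with $t=2n$. So the resolver's choice depends only on the letter, $q$, $\min(n,s)$ and $n\bmod P$. A deterministic one-counter automaton can keep the last three values in its state and $\max(n-s,0)$ in its counter. It follows the resolver and accepts when $q\in F$. ∎
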